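# Power bounded operators quasisimilar to a unitary: a solution of Kérchy's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kérchy asked whether a power bounded operator that is quasisimilar to a singular unitary must be similar to it. We show that the answer is no, and we characterize the unitaries for which it is yes by an explicit dyadic condition on the spectral measure. The condition holds if the spectrum has lower box dimension less than one. It can fail when the spectrum has Hausdorff dimension zero. We also strengthen Gamal's theorem on orthogonal sums.

## 1. Introduction

Hilbert spaces are complex and separable. Put $M(T)=\sup_{n\ge0}\|T^n\|$, and call $T$ *power bounded* if $M(T)<\infty$. Write $T\prec U$ if $XT=UX$ for a bounded injective $X$ with dense range. Write $T\sim U$ (*quasisimilarity*) if $T\prec U$ and $U\prec T$. We call a unitary $U$ **rigid** if every power bounded $T\sim U$ is similar to $U$.

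We use two classical facts. An invertible $T$ is similar to a unitary if and only if $M(T)$ and $M(T^{-1})$ are finite [12]. Unitaries $V\prec U$ are unitarily equivalent [13, II.3.4].

### Previous results

A rigid unitary must be singular (see the proof of [2, Lemma 2.2]). Kérchy [5] asked whether every singular unitary is rigid; see [2]. The answer is yes for purely atomic spectral measures [1, 10]. It is also yes if only polynomially bounded $T$ are allowed [1, 6]. Müller and Tomilov [7] constructed a power bounded operator that is quasisimilar to a unitary and not similar to a contraction, but their unitary is a bilateral shift.

The strongest results on the question that I know are those of Gamal' [2]. Let $\mu$ be the scalar spectral measure of $U$. She proved that $U$ is rigid in each of the following cases.

- Some sequence $U^{n_k}$, $n_k\to\infty$, converges weakly to an invertible operator [2, Theorem 2.5].
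- For some $K$, the measure $\mu$ is carried by a set on which every positive measure $\nu$ satisfies $\|\nu\|\le K\limsup_n|\hat\nu(n)|$ [2, Theorem 2.12].
- The measure $\mu$ is carried by countably many closed sets whose covering numbers satisfy $\liminf_{\delta\to0}N_\delta/\log(1/\delta)<\infty$ [2, Theorem 3.5].

Her main theorem [2, Theorem 2.11] concerns $U=\bigoplus U_j$ with hyperinvariant summands. Suppose that, for every $j$, the conditions $R\sim U_j$ and $M(R)\le M$ imply $M(R^{-1})\le C$. Then $T\sim U$ and $M(T)\le M$ imply $M(T^{-1})\le M^2C^3$. The general question is left open in [2].

### New results

Identify $\mathbb T$ with $[0,1)$ by $z=e^{2\pi it}$, and let $m$ be Lebesgue measure. Let $\mathcal D_k$ be the set of half-open dyadic arcs of length $2^{-k}$. For $J\in\mathcal D_k$, write $\operatorname{gen}J=k$, let $J_\pm$ be its halves, and put $\mathcal D_l(J)=\{I\in\mathcal D_l:I\subset J\}$.

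For a finite measure $\sigma$ define
$$
b_0(\sigma,J)=|\sigma(J_+)-\sigma(J_-)|,\qquad
b_{d+1}(\sigma,J)=\sup_{l\ge \operatorname{gen}J}\ \sum_{I\in\mathcal D_l(J)}b_d(\sigma,I).
$$
For a positive measure $\mu\neq0$ put
$$
\rho_d(\mu)=\inf\Big\{\frac{b_d(\mu,J)}{\mu(J)}:\ J\text{ dyadic},\ \mu(J)>0\Big\}.
$$
Call $\mu$ **rough** if $\rho_d(\mu)>0$ for some $d\geq 0$.

**Theorem A.** *A unitary $U$ is rigid if and only if its scalar spectral measure $\mu$ is rough. More precisely:*

1. *If $\rho_d(\mu)\ge c>0$, then every power bounded $T\prec U$ is similar to $U$, and*
$$M(T^{-1})\le C(d,c)\,M(T)^{2d+4}.$$
2. *Suppose that $\mu$ is not rough. Let $\kappa>1$ and $1<u_n\to\infty$. Then there is $T\sim U$, with the same spectrum as $U$, such that*
$$M(T)\le\kappa,\qquad \|T^{-n}\|\le u_n\quad(n\ge1),\qquad M(T^{-1})=\infty .$$

Part 2 answers Kérchy's question negatively. Let $\mu$ make the binary digits independent, with the $k$-th digit equal to $1$ with probability $\frac12(1+(k+1)^{-1/2})$. By Kakutani's theorem [4], $\mu$ is singular. For $J\in\mathcal D_k$ and every $d$, we have $b_d(\mu,J)=(k+2)^{-1/2}\mu(J)$. So multiplication by $z$ on $L^2(\mu)$ is not rigid.

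**Theorem B.**

1. *Suppose that $\mu$ is carried by countably many sets of lower box dimension at most $s<1$. Then every power bounded $T\prec U$ is similar to $U$, and $M(T^{-1})\le C(s)M(T)^8$.*
2. *There is a cyclic unitary that is not rigid and whose spectrum has Hausdorff dimension zero.*

The sets in [2, Theorem 3.5] have lower box dimension zero. Part 1 also covers some unitaries with $U^n\to0$ weakly, which all three of the above criteria exclude. The Cantor measure of dissection ratio $2/5$ gives an example, by Salem's theorem [3].

Ransford [11] and Verreault [14] recently proved Esterle's conjecture: for each closed null set $E\subset\mathbb T$ there is $u_n\to\infty$ such that every contraction with spectrum in $E$ and $\|T^{-n}\|=O(u_n)$ is unitary. Theorems A(2) and B(2) show that this fails for every power bound $\kappa>1$, even if "unitary" is weakened to "similar to a unitary".

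**Theorem C.** *Let $U=\bigoplus_jU_j$ be a countable orthogonal sum of unitaries. Suppose that every $R$ similar to some $U_j$ with $M(R)\le M$ satisfies $M(R^{-1})\le C$. Then every $T\prec U$ with $M(T)\le M$ is similar to $U$, and $M(T^{-1})\le M^2C$.*

Compared with [2, Theorem 2.11], this removes hyperinvariance, replaces $T\sim U$ by $T\prec U$, and replaces $C^3$ by $C$.

## 2. Elementary properties

By induction, $b_d(\cdot,J)$ is a seminorm that depends only on $1_J\sigma$, and
$$b_d(\sigma,J)\le b_{d+1}(\sigma,J)\le|\sigma|(J).$$
Put $B_d(\sigma,l)=\sum_{J\in\mathcal D_l}b_d(\sigma,J)$. Then, with the total variation norm,
$$
|B_d(\sigma,l)-B_d(\tau,l)|\le\|\sigma-\tau\|,\qquad
b_{d+1}(\sigma,J)=\sup_{l\ge\operatorname{gen}J}B_d(1_J\sigma,l).\tag{2.1}
$$

**Lemma 2.1.** *Let $\rho_d(\mu_i)\ge c$ for a finite or countable family of positive measures $\mu_i$. Let $\nu=\sum\nu_i\neq0$ be finite, where the $\nu_i\ll\mu_i$ are positive and mutually singular. Then*
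$$\liminf_{l\to\infty}B_d(\nu,l)\ge c\|\nu\|\qquad\text{and}\qquad\rho_{d+1}(\nu)\ge c.$$

*Proof.* Call $\tau$ elementary if, for some $k$, it agrees on each arc of $\mathcal D_k$ with a nonnegative multiple of one of the $\mu_i$. Then $B_d(\tau,l)\ge c\|\tau\|$ for $l\ge k$.

The measure $\nu$ is a norm limit of elementary measures. To see this, first discard a tail of $\sum\nu_i$. The remaining $\nu_i$ are carried by disjoint Borel sets. Approximate these sets in $\nu$-measure by disjoint finite unions $G_i$ of dyadic arcs. Approximate $d\nu_i/d\mu_i$ in $L^1(\mu_i)$ by dyadic step functions $f_i\ge0$. Then $\sum 1_{G_i}f_i\mu_i$ is elementary and close to $\nu$.

The first assertion now follows from (2.1). Applying it to $1_J\nu$ gives the second. ∎

## 3. Proof of Theorem A(1)

Fix $M\ge1$. Constants denoted by $C$ or $C_i$ in this section do not depend on $M$. For an analytic polynomial $p$, let $\|p\|_M$ be the supremum of $\|p(S)\|$ over all Hilbert space operators $S$ with $M(S)\le M$. For a complex measure $\sigma$ put
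$$
\gamma(\sigma)=\sup\Big\{\Big|\int p\,d\sigma\Big|:\ \|p\|_M\le1\Big\}.
$$
This is a seminorm, and $\gamma(\sigma)\le\|\sigma\|$ because $\|p\|_\infty\le\|p\|_M$. We shall prove a reverse inequality for $\sigma\ll\mu$ when $\mu$ is rough.

Let $\Delta_R(z)=1+z+\dots+z^{R-1}$, and let $F_R=|\Delta_R|^2/R$ be the Fejér kernel. The next lemma is a localized form of the estimate underlying Peller's Besov calculus [8].

**Lemma 3.1.** *If finitely many functions $g_j\in L^\infty(m)$ satisfy $\sum_j|g_j|\le1$, and $n\ge R$, then*
$$\sum_j\gamma\big(z^n(F_R*g_j)\sigma\big)\le M^2\gamma(\sigma).$$

*Proof.* Let $\|p_j\|_M\le1$, and put $p=\sum_jz^n(F_R*g_j)p_j$. Since the $p_j$ may be multiplied by unimodular constants, it suffices to show that $\|p\|_M\le M^2$.

For $z,\xi\in\mathbb T$ we have $z^nF_R(z\bar\xi)=R^{-1}\xi^{R-1}z^{n-R+1}\Delta_R(z\bar\xi)^2$. Hence, if $M(S)\le M$,
$$
p(S)=\frac1R\int\xi^{R-1}\Delta_R(\bar\xi S)\Big(\sum_jg_j(\xi)p_j(S)\Big)\Delta_R(\bar\xi S)S^{n-R+1}\,dm(\xi).
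$$
The sum in parentheses has norm at most $1$. By Parseval's identity,
$$
\int\|\Delta_R(\bar\xi S)S^{n-R+1}x\|^2dm\le RM^2\|x\|^2,\qquad
\int\|\Delta_R(\bar\xi S)^*y\|^2dm\le RM^2\|y\|^2.
$$
The Cauchy–Schwarz inequality gives $|\langle p(S)x,y\rangle|\le M^2\|x\|\|y\|$. ∎

For a positive measure $\nu$ and an integer $N\ge1$, we have
$$
\Big|\int z^nd\nu\Big|\le M\gamma(z^N\nu)\qquad(|n|\ge N),\tag{3.1}
$$
$$
\|(z^nF_R)*\nu\|_{L^1(m)}\le M^2\gamma(z^N\nu)\qquad(|n|\ge N+R).\tag{3.2}
$$
Indeed, the left sides are even in $n$, by complex conjugation, so let $n>0$. Then (3.1) follows from $\|z^{n-N}\|_M\le M$. The left side of (3.2) equals $\sup_{|g|\le1}|\int z^n(F_R*g)\,d\nu|$, so Lemma 3.1 applies with $\sigma=z^N\nu$.

**Lemma 3.2.** *For every $\varepsilon>0$ there are an integer $L\geq 1$ and a constant $C$ with the following property. If $\nu\ge0$, $2^l\ge N\ge1$ and $R=L2^l$, then*
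$$
\sum_{J\in\mathcal D_l}\int|1_J-F_R*1_J|\,d\nu\le\varepsilon\|\nu\|+CM\gamma(z^N\nu).
$$

*Proof.* Let $h=\sum_J|1_J-F_R*1_J|$. On $I\in\mathcal D_l$ we have $h=2(1-F_R*1_I)\le2$. Since $F_R(e^{2\pi it})\le(4Rt^2)^{-1}$ for $|t|\le1/2$, we have $h(t)\le(L\eta)^{-1}$ whenever $\operatorname{dist}(2^lt,\mathbb Z)\ge\eta$.

Choose $\eta>0$ and a trigonometric polynomial $q\ge0$ such that $\int q\,dm\le\varepsilon/2$ and $q(e^{2\pi it})\ge2$ for $|t|\le\eta$. Take $L\ge2/(\varepsilon\eta)$. Then $h\le\varepsilon/2+q(z^{2^l})$ everywhere. Integrate, and apply (3.1) to the nonconstant terms of $q$. ∎

**Proposition 3.3.** *For every $d\ge0$ and $\varepsilon>0$ there is $C\ge1$ such that*
$$
B_d(\nu,l)\le\varepsilon\|\nu\|+CM^{2d+2}\gamma(z^N\nu)
$$
*whenever $\nu\ge0$, $N\ge1$ and $2^l\ge CN$.*

*Proof.* It suffices at each stage to prove this with $3\varepsilon$ in place of $\varepsilon$. Write $\Gamma=\gamma(z^N\nu)$.

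*The case $d=0$.* For suitable signs, $B_0(\nu,l)=\int g\,d\nu$, where $g=\sum_{J\in\mathcal D_l}\pm(1_{J_+}-1_{J_-})$. Lemma 3.2 at level $l+1$, with $R=L2^{l+1}$, gives
$$
B_0(\nu,l)\le\Big|\int g\,(F_R*\nu)\,dm\Big|+\varepsilon\|\nu\|+CM\Gamma .
$$
Choose an integer $s\geq1$ with $6\pi2^{-s}\le\varepsilon$. Assume $2^l\ge2^sN$, and put $Q=2^{l-s}$. The Fourier coefficients of $\sum_{|j|\le R/Q}z^{jQ}F_Q$ equal $1$ on $[-R,R]$. Therefore
$$
F_R*\nu=\sum_{|j|\le R/Q}F_R*(z^{jQ}F_Q)*\nu .
$$
There are at most $2^{s+2}L$ terms with $|j|\ge2$. By (3.2), each has $L^1$ norm at most $M^2\Gamma$.

The sum $u$ of the other three terms has degree less than $2Q$, and $\|u\|_1\le3\|\nu\|$. The function $g$ has a periodic primitive bounded by $2^{-l-1}$. Integration by parts and Bernstein's inequality give
$$
\Big|\int gu\,dm\Big|\le2^{-l-1}\|u'\|_1\le2^{-l-1}\cdot4\pi Q\cdot3\|\nu\|\le\varepsilon\|\nu\|.
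$$
This proves the case $d=0$.

*From $d$ to $d+1$.* Let $C_1$ be the constant for $(d,\varepsilon)$, and take $L$ from Lemma 3.2. Choose an integer $s$ with $2^s\ge C_1(L+1)$. Let $C_2$ be the constant for $(d,\varepsilon/s)$, and assume $2^l\ge C_2N$. By (2.1),
$$
B_{d+1}(\nu,l)\le\sum_{k=l}^{l+s-1}B_d(\nu,k)+\sum_{J\in\mathcal D_l}\ \sup_{k\ge l+s}B_d(1_J\nu,k).\tag{3.3}
$$
The first sum is at most $\varepsilon\|\nu\|+sC_2M^{2d+2}\Gamma$.

For the second sum, put $R=L2^l$ and $\nu_J=(F_R*1_J)\nu$. These measures are positive and add up to $\nu$. If $k\ge l+s$, then $2^k\ge C_1(N+R)$, so
$$
B_d(1_J\nu,k)\le\|1_J\nu-\nu_J\|+\varepsilon\|\nu_J\|+C_1M^{2d+2}\gamma(z^{N+R}\nu_J).
$$
By Lemmas 3.2 and 3.1, the second sum in (3.3) is at most $2\varepsilon\|\nu\|+CM\Gamma+C_1M^{2d+4}\Gamma$. ∎

**Proof of Theorem A(1).** Take $M=M(T)$. Lemma 2.1 and Proposition 3.3, with $\varepsilon=c/2$ and $l\to\infty$, give
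$$
\|\nu\|\le C(d,c)M^{2d+2}\gamma(z^N\nu)\qquad(0\le\nu\ll\mu,\ N\ge1).\tag{3.4}
$$

Let $\sigma\ll\mu$ be complex, and let $\delta>0$. By the theorems of Lusin and Fejér, there are a continuous $g$ with $|g|\le1$ and an integer $R$ such that $\big\|(F_R*g)\sigma-|\sigma|\big\|<\delta$. Lemma 3.1 gives $\gamma(z^R|\sigma|)\le M^2\gamma(\sigma)+\delta$. Apply (3.4) to $|\sigma|$ with $N=R$, and let $\delta\to0$. We obtain
$$
\|\sigma\|\le K\gamma(\sigma)\quad(\sigma\ll\mu),\qquad K=C(d,c)M^{2d+4}.\tag{3.5}
$$

Now let $XT=UX$, where $X$ is injective with dense range. Let $E_U$ be the spectral measure of $U$. Given vectors $x,y$, put $v=X^*y$ and $\sigma=\langle E_U(\cdot)Xx,y\rangle$. For analytic polynomials $p$ and $n\ge0$,
$$
\int pz^nd\sigma=\langle p(T)T^nx,v\rangle=\langle p(T)x,T^{*n}v\rangle .
$$
Thus (3.5) yields
$$
|\langle x,v\rangle|\le\|z^n\sigma\|\le K\min\{\|T^nx\|\|v\|,\ \|x\|\|T^{*n}v\|\}.
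$$
The vectors $v$ are dense, so both $T^n$ and $T^{*n}$ are bounded below by $1/K$. Hence $T$ is invertible and $M(T^{-1})\le K$. By the two classical facts, $T$ is similar to $U$. ∎

## 4. Proof of Theorem A(2)

Normalize $\mu$ to be a probability measure. We construct an equivalent Hilbert norm on $L^2(\mu)$ in which the positive powers of multiplication by $z$ have norm at most $100$, while some negative power is very large.

The main term of this norm is the projection onto negative frequencies, transplanted from $L^2(m)$ by matching Haar bases. The remaining terms absorb the errors from arcs on which $\mu$ is unbalanced.

### 4.1. Haar systems

For $\mu(J)>0$ put $e_J^\mu=1_J/\sqrt{\mu(J)}$. If both halves of $J$ have positive measure, write
$$e_J^\mu=\cos\alpha\,e^\mu_{J_+}+\sin\alpha\,e^\mu_{J_-}\qquad(0<\alpha<\pi/2),$$
and define
$$h_J^\mu=\sin\alpha\,e^\mu_{J_+}-\cos\alpha\,e^\mu_{J_-}.$$
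Undefined vectors are omitted from all lists. For each $s\geq0$, the $e_J^\mu$ with $J\in\mathcal D_s$ and the $h_J^\mu$ with $\operatorname{gen}J\ge s$ form an orthonormal basis of $L^2(\mu)$. Let $W_s:L^2(\mu)\to L^2(m)$ be the isometry sending these vectors to the corresponding $e_J^m$ and $h_J^m$.

Let $\mathbb E_s^\mu$ and $\mathbb E_s^m$ be the orthogonal projections onto the $\mathcal D_s$-step functions in the two spaces. Directly from the definition:

- $W_s$ commutes with multiplication by $\mathcal D_s$-step functions;
- if $l\ge s$, then $W_s\mathbb E_l^\mu=\mathbb E_l^mW_s$, and $W_s=W_l$ on $\ker\mathbb E_l^\mu$.

The following lemma is proved by the Bellman function method. Weigt [15] treats a related problem for restricted Haar functions by this method.

**Lemma 4.1.** *Let $\Omega$ be a union of arcs of $\mathcal D_j$, and let $0<\eta<1$. Let $\mathcal S$ be a family of arcs of generations less than $j$ such that $\mu(\Omega\cap J_\pm)\le\eta\mu(J_\pm)$ for $J\in\mathcal S$. Then*
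$$\|1_\Omega f\|\le2\sqrt\eta\,\|f\|\qquad\text{for }f\in\operatorname{span}\{h_J^\mu:J\in\mathcal S\}.$$

*Proof.* By duality, it suffices to prove $\sum_{J\in\mathcal S}|\langle g,h_J^\mu\rangle|^2\le4\eta\|g\|^2$ for $g$ vanishing off $\Omega$.

Put $\psi(p)=\eta p/(\eta+p)$ on $[0,\eta]$ and $\psi(p)=(p+\eta)/4$ on $[\eta,1]$. This function is concave. The function $|x|^2/y$ is jointly convex and nonincreasing in $y$. Hence $\Phi(x,p)=|x|^2/\psi(p)$ is convex on $(\mathbb C\times(0,1])\cup\{(0,0)\}$, with the convention $0/0=0$.

Let $x_J$ and $p_J$ be the $\mu$-averages of $g$ and $1_\Omega$ over $J$. Put $\Phi_J=\mu(J)\Phi(x_J,p_J)$, and $\Phi_J=0$ if $\mu(J)=0$. Convexity gives $\Phi_{J_+}+\Phi_{J_-}-\Phi_J\ge0$ for every $J$.

For $p\le\eta$ we have $\Phi(x,p)=|x|^2/p+|x|^2/\eta$, and the first summand is convex. So for $J\in\mathcal S$,
$$
\Phi_{J_+}+\Phi_{J_-}-\Phi_J\ge\eta^{-1}|\langle g,h_J^\mu\rangle|^2 .
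$$
Summing over all arcs of generation less than $j$, we get
$$\eta^{-1}\sum_{J\in\mathcal S}|\langle g,h_J^\mu\rangle|^2\le\sum_{J\in\mathcal D_j}\Phi_J\le\frac{\|g\|^2}{\psi(1)}\le4\|g\|^2 .\qquad∎$$

### 4.2. Exceptional arcs

Fix an integer $D\ge2$, and set
$$\varepsilon=2^{-D},\qquad L=2D+1,\qquad r=2L.$$
Put $a_i(J)=b_i(\mu,J)/\mu(J)$, with $a_i(J)=1$ if $\mu(J)=0$. For $i\ge1$,
$$a_i(J_\pm)\le3a_i(J).\tag{4.1}$$
This is trivial if $a_i(J)\ge1/3$. Otherwise $a_0(J)<1/3$, so $\mu(J_\pm)\ge\mu(J)/3$, while $b_i(\mu,J_\pm)\le b_i(\mu,J)$.

For $i\ge1$ define
$$w_i(J)=\max\{a_i(I):\ I\supset J\text{ dyadic},\ \operatorname{gen}J-\operatorname{gen}I\le ir\}.$$
Then
$$a_0(J)\le w_i(J),\qquad w_i(J_\pm)\le3w_i(J),\tag{4.2}$$
$$w_i(I)\le w_{i+1}(J)\quad\text{if }I\supset J\text{ and }\operatorname{gen}J-\operatorname{gen}I\le r,\tag{4.3}$$
$$\sum_{I\in\mathcal D_j(J)}w_i(I)\mu(I)\le(ir+1)\,w_{i+1}(J)\mu(J)\qquad(j\ge\operatorname{gen}J).\tag{4.4}$$

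Only (4.4) needs comment. Bound the maximum defining $w_i(I)$ by the sum over the at most $ir+1$ generations involved. A generation $k\ge\operatorname{gen}J$ contributes $\sum_{I'\in\mathcal D_k(J)}b_i(\mu,I')\le a_{i+1}(J)\mu(J)$. A generation $k<\operatorname{gen}J$ contributes at most $w_i(J)\mu(J)$.

Define thresholds by
$$t_1=\frac\varepsilon r,\qquad t_{i+1}=\frac{\varepsilon^2t_i}{4\cdot3^{r+1}(ir+1)}.$$
Let $\Pi_i$ be the orthogonal projection onto the closed span of the constants and the $h_J^\mu$ with $w_i(J)>t_i$. Then $\Pi_1\le\Pi_2\le\cdots$.

For real $x$, let $P_x$ be the orthogonal projection in $L^2(m)$ onto the closed span of the $z^s$ with $s<x$. Define seminorms on $L^2(\mu)$ by
$$p_0(f)=\|P_0W_0f\|,\qquad p_i(f)=\|\Pi_if\|\quad(i\ge1).$$

**Proposition 4.2.** *For all $n\ge1$, $i\ge1$ and $f\in L^2(\mu)$,*
$$p_0(z^nf)\le3\|P_{-n/2}W_0f\|+12p_2(f)+33\varepsilon\|f\|,\tag{4.5}$$
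$$p_i(z^nf)\le\|P_{-n/2}W_0f\|+6p_{i+1}(f)+13\varepsilon\|f\|.\tag{4.6}$$

*Proof.* Assume $\|f\|=1$. Let $2^k\le n<2^{k+1}$, and put $j=\max(k-L,0)$ and $l=k+L$. Thus $l-j\le r$.

Let $\varphi$ be the $\mathcal D_l$-step function that agrees with $z^n$ at the midpoints of the arcs. Then $|\varphi|=1$ and $|z^n-\varphi|\le2\pi2^{-L}\le\varepsilon$.

Let $\Omega_i$ be the union of the arcs $I\in\mathcal D_j$ with $w_i(I)>3^{-r}t_i$. By (4.2),
$$j\le\operatorname{gen}J\le l,\ \ J\not\subset\Omega_i\quad\Longrightarrow\quad w_i(J)\le t_i.\tag{4.7}$$

**Step 1. We show that**
$$\|1_{\Omega_i}\mathbb E_l^\mu(\varphi f)\|=\|1_{\Omega_i}\mathbb E_l^\mu f\|\le p_{i+1}(f)+\varepsilon.\tag{4.8}$$

The equality holds because $\varphi$ is a unimodular $\mathcal D_l$-step function. The part $\Pi_{i+1}f$ contributes at most $p_{i+1}(f)$. The function $\mathbb E_l^\mu(1-\Pi_{i+1})f$ is a combination of the $h_J^\mu$ with $\operatorname{gen}J<l$ and $w_{i+1}(J)\le t_{i+1}$. Consider such a $J$.

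If $\operatorname{gen}J\ge j$, then (4.3) shows that its ancestor $I\in\mathcal D_j$ has $w_i(I)\le t_{i+1}\le 3^{-r}t_i$. Hence $h_J^\mu$ vanishes on $\Omega_i$.

If $\operatorname{gen}J<j$, then Chebyshev's inequality, (4.4) and (4.2) give
$$
\mu(\Omega_i\cap J_\pm)\le\frac{3^r}{t_i}(ir+1)\,3t_{i+1}\,\mu(J_\pm)=\frac{\varepsilon^2}4\mu(J_\pm).
$$
Lemma 4.1 now proves (4.8).

**Step 2. We show that**
$$\|W_j(z^nf)-z^nW_jf\|\le4p_2(f)+8\varepsilon.\tag{4.9}$$

Let $j\le s<l$. The operator $W_s-W_{s+1}$ vanishes on $\ker\mathbb E^\mu_{s+1}$ and is block diagonal with respect to the arcs $J\in\mathcal D_s$. Suppose $J\not\subset\Omega_1$. Then $a_0(J)\le t_1<1$ by (4.7), so both halves of $J$ have positive measure.

In the bases $(e^\mu_{J_+},e^\mu_{J_-})$ and $(e^m_{J_+},e^m_{J_-})$, the operator $W_{s+1}$ is the identity and $W_s$ is the rotation through $\pi/4-\alpha$. Their difference has norm at most
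$$|\pi/4-\alpha|\le|\cos2\alpha|=a_0(J)\le t_1 .$$
Summing over $s$ gives $\|(W_j-W_l)1_{\mathbb T\setminus\Omega_1}\|\le rt_1=\varepsilon$.

Also $W_j-W_l=(W_j-W_l)\mathbb E_l^\mu$. Hence (4.8) gives, for both $g=f$ and $g=\varphi f$,
$$\|(W_j-W_l)g\|\le\varepsilon+2\|1_{\Omega_1}\mathbb E_l^\mu g\|\le2p_2(f)+3\varepsilon .$$
Since $W_l$ commutes with $\varphi$, we obtain $\|W_j(\varphi f)-\varphi W_jf\|\le4p_2(f)+6\varepsilon$. Replacing $\varphi$ by $z^n$ costs at most $2\varepsilon$.

**Step 3. We show that**
$$\|P_{-n/2}\mathbb E_j^m\|\le\varepsilon,\qquad\|\mathbb E_j^m(1-P_{n/2})\|\le\varepsilon.\tag{4.10}$$

If $j=0$, both operators vanish. Otherwise put $N=2^j$, so that $n/2\ge\varepsilon^{-2}N$. Let $g=\sum_ac_a1_{[a/N,(a+1)/N)}$. For $s\neq0$,
$$|\hat g(s)|\le\frac{N|\tilde c(s)|}{\pi|s|},\qquad\text{where }\ \tilde c(s)=\frac1N\sum_ac_ae^{-2\pi isa/N}.$$
The sum of $|\tilde c(s)|^2$ over any $N$ consecutive integers is $\|g\|^2$. Therefore
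$$
\sum_{|s|\ge n/2}|\hat g(s)|^2\le2\sum_{q\ge\varepsilon^{-2}}(\pi q)^{-2}\|g\|^2\le\varepsilon^2\|g\|^2 .
$$
This gives the first inequality and, by taking adjoints, the second.

**Step 4. Proof of (4.5).** Put $v=W_j(z^nf)$ and
$$\Theta=\|P_{-n/2}W_0f\|+4p_2(f)+11\varepsilon .$$
The vector $(W_j-W_0)f$ lies in the range of $\mathbb E_j^m$ and has norm at most $2$. Using $P_{n/2}z^n=z^nP_{-n/2}$, (4.9) and (4.10), we get
$$\|P_{n/2}v\|\le\|P_{-n/2}W_jf\|+4p_2(f)+8\varepsilon\le\Theta-\varepsilon .$$
By (4.10) again,
$$\|\mathbb E_j^\mu(z^nf)\|=\|\mathbb E_j^mv\|\le\|P_{n/2}v\|+\varepsilon\le\Theta.\tag{4.11}$$
Since $W_0=W_j$ on $\ker\mathbb E_j^\mu$, it follows that
$$p_0(z^nf)\le\|P_0v\|+2\|\mathbb E_j^\mu(z^nf)\|\le3\Theta .$$

**Step 5. Proof of (4.6).** By (4.11) and $|z^n-\varphi|\le\varepsilon$,
$$
p_i(z^nf)\le\Theta+\varepsilon+\|\Pi_i(\mathbb E_l^\mu-\mathbb E_j^\mu)(\varphi f)\|+\|\Pi_i(1-\mathbb E_l^\mu)(\varphi f)\|.
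$$
By (4.7), the range of the orthogonal projection $\Pi_i(\mathbb E_l^\mu-\mathbb E_j^\mu)$ consists of $\mathcal D_l$-step functions supported in $\Omega_i$. So the third term is at most $p_{i+1}(f)+\varepsilon$, by (4.8).

The projection $\Pi_i(1-\mathbb E_l^\mu)$ commutes with multiplication by $\varphi$, because each $h_J^\mu$ with $\operatorname{gen}J\ge l$ is an eigenvector of that unitary. So the last term is at most $p_i(f)$. Since $p_2\le p_{i+1}$ and $p_i\le p_{i+1}$, we obtain (4.6). ∎

### 4.3. The new norm

**Proposition 4.3.** *Suppose that $\mu$ is not rough. For each $D\ge2$ there is an operator $A$ on $L^2(\mu)$, with $4^{-D}\le A\le2$, whose norm $\|f\|_A=\langle Af,f\rangle^{1/2}$ has the following properties.*

1. *$\|z^nf\|_A\le100\|f\|_A$ for all $n\ge0$ and all $f$.*
2. *There are arbitrarily short dyadic arcs $I$ such that, for each half $J$ of $I$, the vector $h_J^\mu$ is defined and*
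$$\|h_J^\mu\|_A^2\ge\tfrac12,\qquad\limsup_{n\to\infty}\|z^nh_J^\mu\|_A\le34\cdot2^{-D}.$$

*Proof.* Define $A$ by
$$\|f\|_A^2=\sum_{i=0}^{D-1}4^{-i}p_i(f)^2+4^{-D}\|f\|^2 .$$
The bounds on $A$ are clear.

Let $\|f\|_A=1$. Then $\|P_{-n/2}W_0f\|\le p_0(f)\le1$, $\varepsilon\|f\|\le1$, and $\sum_{i=0}^D4^{-i}p_i(f)^2\le1$. By (4.5), $p_0(z^nf)\le3+48+33=84$. By (4.6) and Minkowski's inequality,
$$\Big(\sum_{i=1}^{D-1}4^{-i}p_i(z^nf)^2\Big)^{1/2}\le\frac{14}{\sqrt3}+12<21 .$$
Thus $\|z^nf\|_A^2\le84^2+21^2+1<100^2$, which proves (1).

Since $\rho_{D+1}(\mu)=0$, we can choose an arc $I_0$ with $a_{D+1}(I_0)$ as small as we wish. Let $I_1$ be a descendant lying $(D+1)r$ generations below $I_0$. By (4.1), $w_{D+1}(I_1)\le3^{(D+1)r}a_{D+1}(I_0)$. We may therefore assume that $(Dr+1)w_{D+1}(I_1)\le t_D/3$. In particular, $\mu(I_1)>0$. By (4.4), every later generation contains an arc $I$ with $w_D(I)\le t_D/3$.

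For either half $J$ of such an arc, $w_D(J)\le t_D<1$. So $h=h_J^\mu$ is defined, and $p_i(h)=0$ for $1\le i\le D$. The unit vector $W_0h=h_J^m$ is real with mean zero, so $p_0(h)^2=1/2$. Finally, $\|P_{-n/2}W_0h\|\to0$, so Proposition 4.2 gives
$$\limsup_n\|z^nh\|_A^2\le\big(33^2+13^2/3+1\big)\varepsilon^2\le(34\varepsilon)^2 .\qquad∎$$

### 4.4. End of the proof

We lower the power bound by interpolation, a standard device for uniformly bounded representations (compare [9]). Choose $\theta\in(0,1)$ with $100^\theta\le\kappa$.

For $D$, $A$ and $J$ as in Proposition 4.3, let $Z_J$ be multiplication by $z$ on $L^2(\mu|_J)$. Let $A_J$ be the compression of $A/2$ to this reducing subspace. Then $Z_J^{*n}A_JZ_J^n\le100^2A_J$ for $n\ge0$. The function $x^\theta$ is operator monotone (Löwner–Heinz) and $Z_J$ is unitary, so
$$Z_J^{*n}A_J^\theta Z_J^n\le100^{2\theta}A_J^\theta .$$
Put $G=A_J^{\theta/2}$ and $T_{D,J}=GZ_JG^{-1}$. Then $M(T_{D,J})\le\kappa$, $\|G\|\le1$ and $\|G^{-1}\|\le2^{D+1}$.

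Let $h=h_J^\mu$. Since $A_J\le1$, we have $\|Gh\|^2\ge\langle A_Jh,h\rangle\ge1/4$. By Jensen's inequality, $\|T_{D,J}^nGh\|=\|Gz^nh\|\le\|z^nh\|_A^\theta$. Therefore
$$M(T_{D,J}^{-1})\ge\tfrac12\,(2^D/34)^\theta.\tag{4.12}$$

For $\xi\in J$ and $n\in\mathbb Z$, we have $\|Z_J^n-\xi^n\|\le2\pi|n|m(J)$. Hence, for $n\geq1$,
$$
\|T_{D,J}^{-n}\|\le\min\{2^{D+1},\,1+2^{D+2}\pi n\,m(J)\},\qquad\|T_{D,J}-Z_J\|\le2^{D+3}\pi m(J).
$$
Only finitely many $u_n$ are smaller than $2^{D+1}$, and all exceed $1$. Thus, if $J$ is short enough,
$$\|T_{D,J}^{-n}\|\le u_n\quad(n\ge1),\qquad\|T_{D,J}-Z_J\|\le1/D.\tag{4.13}$$

For each $D$, choose an arc $I_D$ as in Proposition 4.3(2) so that (4.13) holds for both halves, with the generations strictly increasing in $D$. Any two dyadic arcs are disjoint or nested. By Ramsey's theorem, we may pass to a subsequence that is either pairwise disjoint or decreasing. In the first case, let $J_D$ be either half of $I_D$. In the second case, let $J_D$ be the half that does not contain the next arc. In both cases the $J_D$ are pairwise disjoint.

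Multiplication by $z$ on $L^2(\mu)$ is unitarily equivalent to a direct summand of $U$. So, with $D$ running through the subsequence, we may write $U=U'\oplus\bigoplus_DZ_{J_D}$. Define
$$T=U'\oplus\bigoplus_DT_{D,J_D}.$$
Corresponding summands are similar. The direct sums of the normalized similarities, and of their normalized inverses, show that $T\sim U$. By (4.12) and (4.13), $T$ is invertible, $M(T)\le\kappa$, $\|T^{-n}\|\le u_n$, and $M(T^{-1})=\infty$.

The spectrum of $T$ contains the closure of the union of the spectra of its summands, which is the spectrum of $U$. If $\lambda$ lies outside the spectrum of $U$, then the resolvents $(\lambda-T_{D,J_D})^{-1}$ exist. They are uniformly bounded because $\|T_{D,J_D}-Z_{J_D}\|\to0$. So the two spectra are equal. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Part 1.** The lower box dimension of $E$ is $\liminf_ll^{-1}\log_2N_l(E)$, where $N_l(E)$ is the number of arcs of $\mathcal D_l$ that meet $E$. Taking closures does not change this dimension. We can therefore write $\mu=\sum\mu_i$, where the $\mu_i\neq0$ are carried by disjoint Borel sets $E_i$ of lower box dimension at most $s$.

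Let $\mu_i(J)>0$, and put $\nu=1_J\mu_i/\mu_i(J)$. Consider the entropies
$$H_l=-\sum_{I\in\mathcal D_l}\nu(I)\log_2\nu(I).$$
By concavity, the binary entropy of $(p,1-p)$ is at least $1-|2p-1|$. Hence, for $l\ge\operatorname{gen}J$,
$$H_{l+1}-H_l\ge1-B_0(\nu,l)\ge1-b_1(\nu,J).$$
Since $H_l\le\log_2N_l(E_i)$, it follows that $1-b_1(\nu,J)\le s$. Thus $\rho_1(\mu_i)\ge1-s$ for every $i$. Lemma 2.1 gives $\rho_2(\mu)\ge1-s$, and Theorem A(1) applies with $d=2$.

**Part 2.** For $s\ge1$ put $q_s=\lceil\log_2(s+1)\rceil$ and $\lambda_s=2^{-q_s}$. Then $\lambda_s$ is nonincreasing, $\lambda_s\to0$, and $\sum\lambda_s=\infty$. Put $k_0=0$ and $k_s=s(k_{s-1}+q_s+s)$. The $s$-th *block* consists of the binary digits in positions $k_{s-1}+1,\dots,k_s$.

Define a probability measure $\mu$ by choosing the blocks independently, as follows. The first $q_s$ digits of block $s$ are independent and fair. If they are all zero, the remaining digits of the block are zero. Otherwise the remaining digits are independent and fair.

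Let $Y_s$ be the set of points whose $s$-th block is zero, so that $\mu(Y_s)=\lambda_s$. By the second Borel–Cantelli lemma, $\mu$ is carried by $Y=\limsup_sY_s$. The set $Y_s$ consists of $2^{k_{s-1}}$ arcs of length $2^{-k_s}$, and $\sum_s2^{k_{s-1}-\beta k_s}<\infty$ for every $\beta>0$. So $Y$ has Hausdorff dimension zero.

We claim that, if $\mu(J)>0$ and $k_{s-1}\le\operatorname{gen}J<k_s$, then
$$b_d(\mu,J)\le\mu(Y_s\cap J)+d\lambda_s\mu(J).\tag{5.1}$$
For $d=0$, the next digit is fair on $J$ unless the first $q_s$ digits of the block are already known to be zero. In that case $\mu(Y_s\cap J)=\mu(J)$.

For the inductive step, let $l\geq\operatorname{gen}J$, with $k_{s'-1}\le l<k_{s'}$. Then
$$\sum_{I\in\mathcal D_l(J)}b_d(\mu,I)\le\mu(Y_{s'}\cap J)+d\lambda_{s'}\mu(J).$$
If $s'=s$, this is the right side of (5.1). If $s'>s$, independence shows that it equals $(d+1)\lambda_{s'}\mu(J)\le(d+1)\lambda_s\mu(J)$. This proves the claim.

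Summing (5.1) over $J\in\mathcal D_l$ gives $B_d(\mu,l)\le(d+1)\lambda_s$ for $k_{s-1}\le l<k_s$. So $B_d(\mu,l)\to0$ as $l\to\infty$. The same holds for $f\mu$ when $f$ is a dyadic step function, and hence, by (2.1), for every $f\in L^1(\mu)$.

Choose a compact $E\subset Y$ with $\mu(E)>0$, and put $\nu=1_E\mu$. Then $\rho_d(\nu)\|\nu\|\le B_d(\nu,l)\to0$ for every $d$, so $\nu$ is not rough. Multiplication by $z$ on $L^2(\nu)$ is cyclic and has spectrum contained in $E$. By Theorem A(2), it is not rigid. ∎

## 6. Proof of Theorem C

We use invariant forms defined by Banach limits, as in [12, 5, 2], in both time directions.

Let $XT=UX$, where $X$ is injective with dense range. Put $V=U^*$ and $|f|=\|X^*f\|$. Since $X^*V^n=T^{*n}X^*$, we have
$$|V^nf|\le M|f|\qquad(n\ge0).\tag{6.1}$$

Fix a vector $y$. On the reducing subspace $\mathcal L$ generated by $y$, the operator $U$ is multiplication by $z$ on some $L^2(\nu)$. Let $\mu_j$ be a scalar spectral probability measure of $U_j$. Since $\nu\ll\sum2^{-j}\mu_j$, there is a Borel partition $\{G_j\}$ with $\nu|_{G_j}\ll\mu_j$. It splits $\mathcal L$ into spectral subspaces $\mathcal L_j$, and $U_j$ is unitarily equivalent to $U|_{\mathcal L_j}\oplus U_j'$ for some unitary $U_j'$.

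For $\delta>0$, let $R_\delta$ be $V|_{\mathcal L_j}$ acting in the equivalent Hilbert norm $(|f|^2+\delta\|f\|^2)^{1/2}$. By (6.1), $M(R_\delta)\le M$. The operator $R_\delta^*\oplus U_j'$ is similar to $U_j$, so the hypothesis gives $M(R_\delta^{-1})\le C$. Letting $\delta\to0$, we obtain
$$|V^{-n}f|\le C|f|\qquad(f\in\mathcal L_j,\ n\ge0).\tag{6.2}$$

Fix a Banach limit, and put $|f|_\pm^2=\operatorname{LIM}_n|V^{\pm n}f|^2$. These are bounded $V$-invariant quadratic forms. The operators representing them commute with $U$, and hence with its spectral projections. So the $\mathcal L_j$ are mutually orthogonal for both forms.

By (6.2), $|V^{-n}f|\le C|V^nf|$ for $f\in\mathcal L_j$. Thus $|f|_-\le C|f|_+$ on each $\mathcal L_j$, and by orthogonality on all of $\mathcal L$. Using (6.1) at both ends, we get, for $n\ge0$,
$$|y|\le M|y|_-\le MC|y|_+=MC|V^ny|_+\le M^2C|V^ny|.$$
That is, $\|X^*y\|\le M^2C\|T^{*n}X^*y\|$ for every $y$.

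The range of $X^*$ is dense, and $T^{*n}$ maps it onto itself. Hence $T$ is invertible and $M(T^{-1})\le M^2C$. By the two classical facts, $T$ is similar to $U$. ∎

**Remark.** The uniform bound $C$ cannot be omitted. For $i\ge2$, let $\mu_i$ make the binary digits independent, each equal to $1$ with probability $\frac12(1+1/i)$. These measures are mutually singular, and $b_d(\mu_i,J)=\mu_i(J)/i$ for all $d$ and $J$. So each $\mu_i$ is rough. By Lemma 2.1, however, $\rho_d(\sum_k2^{-k}\mu_k)\le1/i$ for all $d$ and $i$. Thus an orthogonal sum of rigid unitaries need not be rigid, even when the summands are hyperinvariant.
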